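\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Dehn Invariants, Dihedral Angles and Global Rigidity of Triangulated Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a generic triangulated surface in $\R^3$ with $n\geq 5$ vertices, of any genus, is determined up to congruence by its Dehn invariant among all triangulated surfaces with at most $n$ vertices. We deduce a generic form of Stoker's conjecture which needs neither convexity nor labels: the unordered list of dihedral angles of a generic triangulated sphere determines its combinatorial type and its shape. The main step recovers the individual edges from the Dehn invariant as roots of a finite reflection group.
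\end{abstract}

\section{Introduction}

Which measurements determine a polyhedron? For edge lengths and generic triangulated surfaces the answer is now known. Gluck \cite{G} and Fogelsanger \cite{F} proved that these surfaces are rigid. A triangulated sphere with five or more vertices is not generically globally rigid, but Jord\'an and Tanigawa \cite{JT} showed that it becomes so once additional edges are added, provided the resulting graph is 4-connected. Cruickshank, Jackson and Tanigawa reproved this by vertex splitting \cite{CJT1} and went on to treat all triangulated manifolds \cite{CJT2}. The vertex splitting conjecture behind their work has since been settled \cite{Cr}. Gortler, Theran and Thurston \cite{GTT} showed that a generic globally rigid framework in $\R^3$ can even be recovered from its number of vertices and the unordered list of its edge lengths. Here we prove global rigidity theorems for two other classical kinds of data, the Dehn invariant and the dihedral angles. No braces, connectivity hypotheses or labels will be needed.

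A {\em triangulated surface} $T$ is a simplicial complex which triangulates a closed, connected, oriented surface. We denote its vertex and edge sets by $V(T)$ and $E(T)$, and call its triangles {\em faces}. A {\em polyhedron} is a pair $(T,p)$, where $p:V(T)\to\R^3$ sends the vertices of each face to three non-collinear points. Self-intersections and coplanar faces are allowed. The polyhedron is {\em generic} if the coordinates of $p$ are algebraically independent over $\Q$, as is the case for almost all $p$. Two polyhedra $(T,p)$ and $(T',q)$ are {\em congruent} if $q\circ\phi=\psi\circ p$ for some simplicial isomorphism $\phi:T\to T'$ and some isometry $\psi$ of $\R^3$. They are {\em similar} if this holds for a similarity $\psi$. Neither map has to preserve orientation.

Each edge $e$ of a polyhedron has a length $\ell_e$ and a dihedral angle $\theta_e\in\R/2\pi\Z$. (A formula for $\theta_e$ is given in Section \ref{sec:generic}.) The {\em Dehn invariant} is
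\[
D(T,p)=\sum_{e\in E(T)}\ell_e\otimes\theta_e\ \in\ \R\otimes_\Q(\R/\pi\Q).
\]
Two solids are {\em scissors congruent} if one can be cut into finitely many polyhedral pieces which reassemble to form the other. Dehn \cite{D1} solved Hilbert's third problem by showing that this preserves $D$, and Sydler \cite{Sy} proved that $D$ and the volume are the only invariants. Our main result shows that, generically, $D$ remembers the whole polyhedron.

\begin{theorem}\label{thm:dehn}
Let $(T,p)$ be a generic polyhedron with $n\geq 5$ vertices and let $(T',q)$ be any polyhedron with at most $n$ vertices. If $D(T,p)=D(T',q)$, then $(T,p)$ and $(T',q)$ are congruent.
\end{theorem}

The surfaces $T$ and $T'$ may have any genus, and $q$ is not assumed to be generic. By a {\em solid} we mean a compact region of $\R^3$ bounded by a connected closed surface which is made of finitely many polygons. We can triangulate these polygons without adding vertices, and the new edges contribute nothing to $D$. This gives the following consequence.

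\begin{corollary}\label{cor:scissors}
Let $P$ be a solid with $n\geq 5$ vertices whose coordinates are algebraically independent. Then every solid with at most $n$ vertices which is scissors congruent to $P$ is congruent to $P$.
\end{corollary}

None of the hypotheses of Theorem \ref{thm:dehn} can be omitted. Roberts \cite{R} showed that the Regge symmetries turn a generic tetrahedron into twelve pairwise non-congruent tetrahedra with the same Dehn invariant. Thus the theorem fails for $n=4$, and it shows that Regge symmetries have no analogue for any larger triangulated surface. Genericity is needed because the Dehn invariant of a flexible polyhedron is constant during the flex \cite{GI}. A bound on the number of vertices is needed because we can cut a small piece off a solid and attach it somewhere else.

\subsection{Dihedral angles}

Stoker \cite{St} conjectured that the combinatorial type and the dihedral angles of a convex polytope in $\R^3$ determine its face angles. When the faces are triangles this says that the polytope is determined up to similarity. Mazzeo and Montcouquiol \cite{MM} proved the infinitesimal version, see also \cite{Wi}, and proofs of the full conjecture are given in \cite{WX,B}. These results compare convex polytopes with each other. Amenta and Rojas \cite{AR} dropped convexity. They showed that almost every triangulated sphere is locally determined by its dihedral angles, and conjectured that the face angles are determined globally \cite[Conjecture 1]{AR}.

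We prove their conjecture for generic triangulated spheres in a stronger form. For a polyhedron $(T,p)$, let $L(T,p)$ be the $\Q$-subspace of $\R$ spanned by its edge lengths, and let $\Theta(T,p)$ be the $\Q$-subspace of $\R/\pi\Q$ spanned by its dihedral angles.

\begin{theorem}\label{thm:angles}
Let $(T,p)$ be a generic polyhedron with $n\geq 5$ vertices such that $T$ is a sphere, and let $(T',q)$ be any polyhedron with at most $n$ vertices. If $\Theta(T,p)=\Theta(T',q)$, then $(T,p)$ and $(T',q)$ are similar. In particular, this holds if the two polyhedra have the same unordered list of dihedral angles.
\end{theorem}

By contrast, the edge lengths of such a polyhedron do not determine it even when they are labelled. We do not know whether Theorem \ref{thm:angles} holds when $T$ has positive genus.

\subsection{Recovering the edges}

The difficulty in Theorem \ref{thm:dehn} is that a tensor does not determine its summands. For a generic polyhedron, $D(T,p)$ determines the spaces $L(T,p)$ and $\Theta(T,p)$, but every basis of the first space gives another expression for $D(T,p)$. The following result singles out the basis which consists of the edge lengths.

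\begin{theorem}\label{thm:edges}
Let $(T,p)$ and $(T',q)$ be generic polyhedra with $|V(T)|\geq5$, $L(T,p)=L(T',q)$ and $\Theta(T,p)=\Theta(T',q)$. Then there are a bijection $E(T)\to E(T')$ and a positive rational number $\lambda$ such that the bijection multiplies every edge length by $\lambda$. Moreover, the edges of a face of either surface correspond to a $3$-cycle of the other.
\end{theorem}

The idea of the proof is that changing the sign of one edge length is a Galois automorphism, which acts on $L(T,p)$ as a reflection. The two polyhedra supply two sets of reflections. We show that together they generate a finite group, and that a root of this group which is not an edge can occur only in a tetrahedron.

Several ideas are taken from earlier work. Sign changes and Regge symmetries of a single tetrahedron generate a finite group, which was studied by Doyle and Leibon \cite{DL} and by Gkioulekas, Gortler, Theran and Zickler \cite{GGTZ}. We use valuation rings in the way that Connelly, Sabitov and Walz \cite{CSW} used places. Lemma \ref{lem:zero} adapts the argument of Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS} on flexible polyhedra. Recovering a graph by passing to dimension one and applying Whitney's theorem follows \cite{GTT}. The deduction of Theorem \ref{thm:angles} is modelled on Connelly's argument in \cite{Co}, with the Schl\"afli formula in place of an equilibrium stress. That formula was related to Regge symmetries in \cite{AI}.

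\section{Generic polyhedra}\label{sec:generic}

Let $e=uv$ be an edge of a polyhedron $(T,p)$, and let $f=uva$ and $g=vub$ be the positively oriented faces which contain it. Put $\bx=p(v)-p(u)$, $\by=p(a)-p(u)$ and $\bw=p(b)-p(u)$. We define $A_f=(\bx\times\by)\cdot(\bx\times\by)$, $Y_e=\det(\bx,\bw,\by)$ and
\begin{equation}\label{eq:X}
X_e=(\bx\times\by)\cdot(\bx\times\bw)=\ell_e^2\,(\by\cdot\bw)-(\bx\cdot\by)(\bx\cdot\bw).
\end{equation}
These are polynomials in the coordinates of $p$. The dihedral angle is given by
\begin{equation}\label{eq:theta}
X_e+i\ell_eY_e=\sqrt{A_fA_g}\,\exp(i\theta_e).
\end{equation}
It is the interior angle when $(T,p)$ bounds a solid and is oriented by the outward normal. Reversing the orientation of $T$ changes the sign of every $\theta_e$, and so does reflecting $p$. Putting $z_e=\exp(2i\theta_e)$, we have
\begin{equation}\label{eq:z}
z_e=\frac{X_e+i\ell_eY_e}{X_e-i\ell_eY_e}
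\qquad\mbox{and}\qquad
(X_e+i\ell_eY_e)(X_e-i\ell_eY_e)=A_fA_g .
\end{equation}
A {\em cycle sum} is a number $\sum_{e\in C}\pm\ell_e$, where $C$ is a cycle in the graph of $T$ and the signs are arbitrary. It is a {\em signed perimeter} of $f$ if $C$ is the boundary of the face $f$. If the sides of $f$ have lengths $\ell_1,\ell_2,\ell_3$, then Heron's formula states that
\begin{equation}\label{eq:heron}
4A_f=(\ell_1+\ell_2+\ell_3)(-\ell_1+\ell_2+\ell_3)(\ell_1-\ell_2+\ell_3)(\ell_1+\ell_2-\ell_3).
\end{equation}

We extend the dot product bilinearly to $\C^3$. A {\em complex polyhedron} is a pair $(T,p)$ with $p:V(T)\to\C^3$ and $A_f\neq0$ for all faces $f$, together with a choice of square root $\ell_e$ of $\bx\cdot\bx$ for each edge $e$. We define $z_e\in\C^*$ by (\ref{eq:z}). The identities (\ref{eq:X}), (\ref{eq:z}) and (\ref{eq:heron}) remain valid. All these quantities are preserved by {\em complex rigid motions}, that is, by translations and by $SO_3(\C)$.

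Let $M$ be the quotient of $\C^*$ by the roots of unity. We write $M$ additively, as a vector space over $\Q$, and let $[z]$ be the class of $z$. The map $\theta\mapsto[\exp(2i\theta)]$ embeds $\R/\pi\Q$ in $M$. We may therefore regard $\Theta(T,p)$ as the span of the classes $[z_e]$, and $D(T,p)$ as the element $\sum_e\ell_e\otimes[z_e]$ of $\C\otimes_\Q M$. These definitions also make sense for complex polyhedra.

Let $k\subset\C$ be the field of algebraic numbers. We write $\td$ for transcendence degree over $k$. The group $\Aut(\C/k)$ acts $\Q$-linearly on $\C$ and on $M$, and it acts on complex polyhedra through their coordinates and lengths. We will use the following case of Kummer theory several times.

\begin{enumerate}
\item[($*$)] Let $K$ be a field of characteristic zero and let $P_1,\dots,P_m\in K[t_1,\dots,t_r]$ be irreducible and pairwise non-proportional. Then the signs of $\sqrt{P_1},\dots,\sqrt{P_m}$ can be changed independently by automorphisms over $K(t_1,\dots,t_r)$. In particular, $1,\sqrt{P_1},\dots,\sqrt{P_m}$ are linearly independent over this field.
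\end{enumerate}

\begin{lemma}\label{lem:sign}
Let $(T,p)$ be a generic polyhedron. For each edge $e$ there is an automorphism $\sigma_e\in\Aut(\C/k)$ which sends $\ell_e$ to $-\ell_e$ and $z_e$ to $z_e^{-1}$, and fixes $\ell_d$ and $z_d$ for all edges $d\neq e$. The lengths $\ell_e$ form a basis of $L(T,p)$, and the classes $[z_e]$ form a basis of $\Theta(T,p)$.
\end{lemma}
\begin{proof}
The squared lengths are pairwise non-proportional quadratic forms of rank three in the polynomial ring $k[p]$, so they are irreducible. By ($*$), some automorphism fixes $k(p)$ and changes the sign of $\ell_e$ only. Let $\sigma_e$ be an extension of it to $\C$. Its effect on each $z_d$ follows from (\ref{eq:z}).

Since $X_eY_e\neq0$ we have $z_e\neq\pm1$. Hence $\sigma_e$ moves $z_e$, so $z_e\notin k$ and $[z_e]\neq0$. Applying $1-\sigma_e$ to a rational linear relation among the lengths, or among the classes $[z_d]$, shows that the coefficient of $e$ is zero.
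\end{proof}

Fogelsanger's theorem \cite{F}, see also \cite{CJT2}, states that the graph of a triangulated surface with $n$ vertices is generically rigid in $\R^3$. Equivalently, the Jacobian of its squared edge lengths has rank $3n-6$ at every generic $p$.

\begin{lemma}\label{lem:td}
Let $(T,p)$ be a polyhedron with $n$ vertices, and let $k(\ell)$ and $k(z)$ be the fields generated over $k$ by the numbers $\ell_e$ and $z_e$, respectively.\\[1mm]
(a) We have $\td k(\ell)\leq 3n-6$, with equality if and only if some rigid motion of $\R^3$ makes $p$ generic. In this case every $z_e$ is algebraic over $k(\ell)$.\\[1mm]
(b) We have $\td k(z)\leq 3n-7$. If equality holds, then some orientation preserving similarity makes $p$ generic.
\end{lemma}
\begin{proof}
Choose a face and move it so that its first vertex is the origin, its second lies on the first axis, and its third lies in the plane of the first two axes. Let $t$ be the list of the remaining $3n-6$ coordinates. All $\ell_e$ and $z_e$ are algebraic over $k(t)$.

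Suppose that $t$ is algebraically independent. Apply a rigid motion whose translation vector and three Cayley parameters are algebraically independent over $k(t)$. Both $t$ and these six parameters are algebraic over the field generated by the $3n$ new coordinates. Hence the new coordinates are algebraically independent.

This gives the inequality in (a). If equality holds, then $t$ is algebraically independent and is algebraic over $k(\ell)$, and the stated conclusions follow. Conversely, equality holds for generic $p$ by Fogelsanger's theorem.

For (b), rescale so that the second vertex is $(1,0,0)$. The numbers $z_e$ are algebraic over the field generated by the remaining $3n-7$ coordinates. If equality holds, these coordinates are algebraically independent. Scaling by a positive number which is transcendental over them then makes $t$ algebraically independent.
\end{proof}

\section{Valuation rings and zero-sum cycles}\label{sec:val}

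By a {\em valuation ring} we mean a ring $R$ with $k\subseteq R\subseteq\C$ such that $x\in R$ or $x^{-1}\in R$ for all $x\in\C^*$. We denote its maximal ideal by $\mm$ and its residue field by $\kappa$. For $x,y\in R$ we write $\bar x$ for the image of $x$ in $\kappa$, and $x\equiv y$ if $\bar x=\bar y$. We need the following standard facts.
\begin{itemize}
\item If $k\subseteq S\subseteq\C$ is a ring and $\mathfrak p$ is a prime ideal of $S$, then some valuation ring $R\supseteq S$ satisfies $\mm\cap S=\mathfrak p$.
\item The ring $R$ is integrally closed in $\C$, and $\kappa$ is algebraically closed.
\item Roots of units of $R$ are units. Hence, if $[z]$ is a rational linear combination of classes of units, then $z$ is a unit.
\end{itemize}

Consider a complex polyhedron whose lengths all lie in $R$. We call a cycle {\em zero-sum} if one of its cycle sums lies in $\mm$. The {\em boundary} of a set $\cF$ of faces is the set of edges which lie in exactly one face of $\cF$. It is nonempty when $\cF$ is a nonempty proper subset of the faces. Our next lemma is a version for valuation rings of the main theorem of \cite{GGLS}. We give a full proof since we need a different statement.

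\begin{lemma}\label{lem:zero}
Let $R$ be a valuation ring and $(T,p)$ be a complex polyhedron whose lengths lie in $R$. Suppose that no face is bounded by a zero-sum cycle. Then at least one of the following holds.\\[1mm]
(a) After a complex rigid motion all coordinates of $p$ lie in $R$, and every $z_e$ is a unit.\\[1mm]
(b) There is a nonempty proper set $\cF$ of faces such that every edge in the boundary of $\cF$ lies on a zero-sum cycle.
\end{lemma}
\begin{proof}
Every $A_f$ is a unit by (\ref{eq:heron}). Choose a face $f$. Its perimeter is not in $\mm$, so the length $\ell$ of one of its sides is a unit. Let $\bx$ be the vector along this side and $\by$ be the vector along the other side at its initial vertex. Take this vertex as the origin. Use the positively oriented orthonormal basis with first vector $\bx/\ell$ and third vector $(\bx\times\by)/\sqrt{A_f}$. Then $\bx=(\ell,0,0)$ and $\by=(\bx\cdot\by,\sqrt{A_f},0)/\ell$. Both lie in $R^3$, since $\bx\cdot\by$ is a rational combination of squared lengths.

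Call a vertex $v$ {\em finite} if $p(v)\in R^3$, and {\em infinite} otherwise. If all vertices are finite, then $X_e\pm i\ell_eY_e$ lie in $R$ and their product is a unit, so (a) holds. We may therefore assume that the set $\cF$ of faces with three finite vertices is a proper subset. It contains $f$, and we will show that it satisfies (b).

For an infinite vertex $w$, divide $p(w)$ by a coordinate $t_w$ of least valuation. This gives $p(w)=t_w\xi_w$ with $t_w^{-1}\in\mm$, $\xi_w\in R^3$ and $\bar\xi_w\neq0$. Put $c_w=t_w(\xi_w\cdot\xi_w)/2$. Suppose that $w$ has a finite neighbour $v$. Dividing the expansion of $\ell_{vw}^2$ by $2t_w$ gives $c_w-\xi_w\cdot p(v)\in\mm$. Thus $c_w\in R$ and $\bar\xi_w\cdot\bar\xi_w=0$, and $\overline{p(v)}$ lies on the plane
\[
\Pi_w=\{y\in\kappa^3:\bar\xi_w\cdot y=\bar c_w\}.
\]
Now let $vww'$ be a face with $v$ finite and $w,w'$ infinite. Dividing
\[
\ell_{ww'}^2=2t_wc_w+2t_{w'}c_{w'}-2t_wt_{w'}\,\xi_w\cdot\xi_{w'}
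\]
by $2t_wt_{w'}$ gives $\bar\xi_w\cdot\bar\xi_{w'}=0$. Two orthogonal isotropic vectors in $\kappa^3$ are parallel. Since both planes contain $\overline{p(v)}$, we obtain $\Pi_w=\Pi_{w'}$.

Call an edge or face {\em mixed} if it has both finite and infinite vertices. Each mixed face has two mixed edges and each mixed edge lies in two mixed faces, so the mixed faces are partitioned into cyclic strips. Let $e$ be an edge in the boundary of $\cF$. It lies in exactly one mixed face, and we consider the strip through this face. By the previous paragraph, all infinite vertices $w$ of the strip have the same plane $\Pi_w=\Pi$, and the reductions of all its finite vertices lie on $\Pi$. The edges of the strip with two finite ends form a closed walk which uses $e$ exactly once. Hence $e$ lies on a cycle $C$ whose vertices all reduce into $\Pi$.

The dot product has rank one on the direction space $\bar\xi_w^{\perp}$ of $\Pi$. There is therefore a linear form $\mu$ on $\kappa^3$ with $y\cdot y=\mu(y)^2$ on this space. So each edge $uv$ of $C$ satisfies $\bar\ell_{uv}=\pm\big(\mu(\overline{p(u)})-\mu(\overline{p(v)})\big)$. Summing around $C$ shows that it is a zero-sum cycle.
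\end{proof}

We next show that every signed perimeter of a generic polyhedron is detected by a valuation ring.

\begin{lemma}\label{lem:heron}
Let $(T,p)$ be a generic polyhedron and $h$ be a signed perimeter of a face $f$. Then there is a valuation ring $R\supseteq L(T,p)$ such that $L(T,p)\cap\mm=\Q h$ and $z_e$ is not a unit of $R$ for any edge $e$ of $f$.
\end{lemma}
\begin{proof}
Write $p(v)=(x_v,y_v,w_v)$. Let $\mathfrak p$ be the prime ideal of $k[p]$ generated by $w_v-iy_v$ for the three vertices $v$ of $f$, and choose $R\supseteq k[p]$ with $\mm\cap k[p]=\mathfrak p$. All lengths lie in $R$, and $k[p]/\mathfrak p$ is a polynomial ring.

For an edge $uv$ of $f$ we have $\ell_{uv}\equiv\pm(x_u-x_v)$. Every other edge has an end outside $f$, so the squared lengths of the other edges reduce to pairwise non-proportional quadratic forms of rank three. By ($*$), a rational linear relation among the $\bar\ell_e$ involves only the edges of $f$. Hence $L(T,p)\cap\mm$ is spanned by a single signed perimeter $h_0$ of $f$.

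Let $e$ be an edge of $f$. Then $\ell_e$ and $Y_e$ are units, and $A_f\in\mm$ by (\ref{eq:heron}). The two elements $X_e\pm i\ell_eY_e$ of $R$ therefore have their product in $\mm$, while their difference is a unit. Exactly one of them is a unit, so $z_e$ is not.

Finally, a product $\sigma$ of the automorphisms in Lemma \ref{lem:sign} sends $h_0$ to $h$ and sends each $z_e$ to $z_e^{\pm1}$. The ring $\sigma(R)$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(T,p)$ be a generic polyhedron. Let $(T',q)$ be a complex polyhedron whose lengths form a basis of $L(T,p)$ and which satisfies $\Theta(T',q)=\Theta(T,p)$. Then every signed perimeter $h$ of $(T,p)$ is a rational multiple of a cycle sum of $(T',q)$.
\end{lemma}
\begin{proof}
Take the ring $R$ given by Lemma \ref{lem:heron}. It contains the lengths of $(T',q)$. Suppose that $(T',q)$ has no zero-sum cycle. Then Lemma \ref{lem:zero}(a) holds for $(T',q)$, so $\Theta(T',q)$ is spanned by classes of units. This makes every $z_e$ of $(T,p)$ a unit, a contradiction. Hence some cycle sum of $(T',q)$ lies in $L(T,p)\cap\mm=\Q h$. It is nonzero because the lengths of $(T',q)$ are linearly independent.
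\end{proof}

\section{Reflections: proof of Theorem \ref{thm:edges}}\label{sec:refl}

From now on we use primes for the quantities associated with $(T',q)$.

\paragraph{Proof of Theorem \ref{thm:edges}.}
Put $L=L(T,p)$ and $\Theta=\Theta(T,p)$. By Lemma \ref{lem:sign}, both $\{\ell_e:e\in E(T)\}$ and $\{\ell'_d:d\in E(T')\}$ are bases of $L$. Coefficients and supports of elements of $L$ will refer to the first basis. The automorphisms $\sigma_e$ and $\sigma'_d$ given by Lemma \ref{lem:sign} all preserve $L$ and $\Theta$. Let $s_e$ and $s'_d$ be their restrictions to $L$, and let $W\subseteq GL(L)$ be the group which these restrictions generate.

Each $\gamma\in W$ is the restriction of some $\sigma\in\Aut(\C/k)$ which preserves $L$ and $\Theta$. Applying Lemma \ref{lem:transfer} to $(T,p)$ and its image under $\sigma^{-1}$, we obtain:
\begin{enumerate}
\item[($\dagger$)] if $h$ is a signed perimeter of $(T,p)$ and $\gamma\in W$, then $\gamma(h)$ is a nonzero rational multiple of a cycle sum of $(T,p)$.
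\end{enumerate}

\begin{claim}\label{clm:finite}
The group $W$ is finite.
\end{claim}
\begin{proof}
By ($\dagger$), the lines $\Q\gamma(h)$ form a finite set on which $W$ acts. Suppose that $\gamma$ fixes each of these lines. Then every signed perimeter is an eigenvector of $\gamma$. In (\ref{eq:heron}) the first factor is the sum of the other three, and those three are linearly independent. Hence $\gamma$ acts as a scalar on the span of the three lengths of each face. Adjacent faces share an edge, so $\gamma$ is a scalar on $L$. Since $\det\gamma=\pm1$, we have $\gamma=\pm1$. Thus the action has a finite kernel.
\end{proof}

Choose a $W$-invariant inner product on the real vector space $L\otimes_\Q\R$. Then $s_e$ is the orthogonal reflection along $\ell_e$, and the vectors $\ell_e$ form an orthogonal basis. Fix an edge $d$ of $T'$, and put $\rho=\ell'_d$ and $r=s'_d$. Then $r$ is the orthogonal reflection along $\rho$. Let $S\subseteq E(T)$ be the support of $\rho$.

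Let $c_e$ be the squared cosine of the angle between the vectors $\rho$ and $\ell_e$. Then $\sum_ec_e=1$, and $c_e>0$ exactly when $e\in S$. The trace of $rs_e$ is $\dim L-4+4c_e$. This trace is rational, and it is an algebraic integer by Claim \ref{clm:finite}. Hence
\begin{equation}\label{eq:cos}
4c_e\in\Z\ \mbox{ for all $e\in E(T)$,}\qquad\mbox{and so}\qquad |S|\leq4 .
\end{equation}

\begin{claim}\label{clm:support}
$|S|=1$.
\end{claim}
\begin{proof}
Suppose that $|S|\geq2$. We first show that no vertex $v$ lies on exactly one edge $e$ of $S$. If it did, choose $a\in S\setminus\{e\}$. Since $v$ is not an end of $a$, one of the two faces on $a$ avoids $v$. Call this face $f$. The signed perimeters of $f$ span a space containing $\ell_a$, so one of them, say $h$, is not orthogonal to $\rho$. Then $r(h)=h-t\rho$ with $t\neq0$. The support of $r(h)$ contains $e$ and no other edge at $v$. It is not a cycle, contrary to ($\dagger$).

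It now follows from (\ref{eq:cos}) that $S$ is a cycle of length three or four, and that $c_a=1/4$ for some $a\in S$. Consider any such edge $a$. Suppose that it lies in a face whose other edges $b,b'$ are not in $S$. Then
\[
r(\ell_a+\ell_b+\ell_{b'})=r(\ell_a)+\ell_b+\ell_{b'} .
\]
In this vector $\ell_a$ has coefficient $1-2c_a=1/2$ and $\ell_b$ has coefficient $1$, which again contradicts ($\dagger$). Hence both faces on $a$ contain a second edge of $S$.

If $S$ is a 3-cycle, these two faces have the same vertex set, which is impossible. If $S$ is a 4-cycle, then $c_a=1/4$ for all $a\in S$, so every three vertices of $S$ form a face. Then $T$ is the boundary of a tetrahedron, contradicting $|V(T)|\geq5$.
\end{proof}

By Claim \ref{clm:support}, the two bases of $L$ agree up to order and scalar factors. We may therefore identify $E(T')$ with $E(T)$ so that $\ell'_e=\lambda_e\ell_e$ for rational numbers $\lambda_e$, which are positive since all lengths are. Let $a,b,c$ be the edges of a face of $T$. By Lemma \ref{lem:transfer}, the perimeter $\ell'_a/\lambda_a+\ell'_b/\lambda_b+\ell'_c/\lambda_c$ is a multiple of a cycle sum of $(T',q)$. Hence $a,b,c$ form a 3-cycle of $T'$ and $\lambda_a=\lambda_b=\lambda_c$. Since $T$ is connected, all the $\lambda_e$ are equal. Interchanging the two polyhedra in Lemma \ref{lem:transfer} shows that each face of $T'$ corresponds to a 3-cycle of $T$.
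\qed

\section{Dehn invariants: proof of Theorem \ref{thm:dehn}}\label{sec:dehn}

Theorem \ref{thm:edges} matches the edges of the two polyhedra. We will recover in turn the graph, the faces, the scale and the dihedral angles. For the graph we use Whitney's theorem \cite{Wh}: if a bijection between the edge sets of two 3-connected simple graphs preserves cycles in both directions, then it is induced by a graph isomorphism. Recall that the graph of a triangulated surface is 3-connected.

\paragraph{Proof of Theorem \ref{thm:dehn}.}
We are given that
\begin{equation}\label{eq:D}
\sum_{e\in E(T)}\ell_e\otimes[z_e]=\sum_{d\in E(T')}\ell'_d\otimes[z'_d].
\end{equation}
The classes $[z_e]$ are linearly independent. Applying linear functionals on $M$ to the second factors in (\ref{eq:D}) therefore shows that $L(T,p)\subseteq L(T',q)$. Hence $\td k(\ell')\geq\td k(\ell)=3n-6$. By Lemma \ref{lem:td}(a), $T'$ has exactly $n$ vertices and we may assume that $q$ is generic.

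All four families in (\ref{eq:D}) are now linearly independent by Lemma \ref{lem:sign}. The same argument then gives $L(T,p)=L(T',q)$ and $\Theta(T,p)=\Theta(T',q)$. We identify $E(T')$ with $E(T)$ by Theorem \ref{thm:edges}. Using (\ref{eq:D}) once more, we obtain a positive rational number $\lambda$ with
\begin{equation}\label{eq:match}
\ell'_e=\lambda\ell_e\qquad\mbox{and}\qquad[z'_e]=\lambda^{-1}[z_e]\qquad\mbox{for all edges $e$.}
\end{equation}
In particular, $z'_e$ is a unit of a given valuation ring if and only if $z_e$ is.

\begin{claim}\label{clm:cycles}
The graphs of $T$ and $T'$ have the same cycles.
\end{claim}
\begin{proof}
We degenerate $p$ onto a line. Choose $\varepsilon\in\C$ transcendental over $k(p)$ and write $p(v)=(x_v,\varepsilon y_v,\varepsilon w_v)$. The numbers $\varepsilon,x_v,y_v,w_v$ are algebraically independent, so they generate a polynomial ring $S$ over $k$. Choose a valuation ring $R\supseteq S$ with $\mm\cap S=\varepsilon S$. For each edge $uv$ of $T$ we have
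\begin{equation}\label{eq:line}
\ell_{uv}\equiv\pm(x_u-x_v),
\end{equation}
so all lengths are units. Moreover $X_e,Y_e\in\varepsilon^2S$, and $A_f/\varepsilon^2$ is a unit for each face $f$ of $T$. Hence $(X_e\pm i\ell_eY_e)/\varepsilon^2$ are units by (\ref{eq:z}). It follows that every $z_e$ is a unit, and so is every $z'_e$.

We now show that $q$ degenerates onto a line as well. Since $\exp(i\theta'_e)$ is a unit, $\cos\theta'_e$ and $\sin\theta'_e$ lie in $R$. Let $\alpha$ be the angle between two sides $a,b$ of a face $f$ of $(T',q)$. The edges of $f$ form a 3-cycle of $T$, so $A'_f\in\mm$ by (\ref{eq:heron}) and (\ref{eq:line}). As $\sin^2\alpha=A'_f/(\ell'_a\ell'_b)^2$, we have $\sin\alpha\in\mm$ and $\cos\alpha\equiv\pm1$.

For each edge $e$ and incident face $f$ of $(T',q)$, choose an orthonormal frame of $\R^3$ whose first vector is parallel to $e$ and whose third vector is normal to $f$. Rotate $q$ so that one of these frames is the standard basis. Up to signs, changing $f$ rotates the frame through $\theta'_e$ about its first vector, and changing $e$ rotates it through a face angle about its third vector. Any two frames are joined by a sequence of such changes. Hence all frames have entries in $R$, and all their first vectors reduce to $\pm(1,0,0)$.

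Let $C$ be a cycle of $T'$. Summing the first coordinates of its edge vectors gives $\sum_{e\in C}\pm\ell'_e\equiv0$. By (\ref{eq:line}), the linear forms $x_u-x_v$ of the corresponding edges $uv$ of $T$ are linearly dependent. So $C$ contains a cycle of $T$. By symmetry every cycle of $T$ contains a cycle of $T'$, and the claim follows.
\end{proof}

By Whitney's theorem we may now assume that $T$ and $T'$ have the same graph $G$, and that (\ref{eq:match}) holds for the edges of $G$. A graph can triangulate a surface of positive genus in more than one way, so the faces need a further argument.

\begin{claim}\label{clm:faces}
The surfaces $T$ and $T'$ have the same faces.
\end{claim}
\begin{proof}
By symmetry it suffices to show that each face $f$ of $T$ is a face of $T'$. Let $U$ be the vertex set of $f$. For each $v\in U$, deleting $U$ from the link of $v$ in $T$ leaves a nonempty path, and any two of these three paths meet. Their union contains all neighbours of $U$, so $G-U$ is connected.

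Suppose that $f$ is not a face of $T'$. Let $R$ be the ring given by Lemma \ref{lem:heron} for the perimeter of $f$. By (\ref{eq:match}), the only zero-sum cycle of $(T',q)$ is the 3-cycle on $U$, and $z'_e$ is not a unit for the edges of this cycle. Lemma \ref{lem:zero} now gives a nonempty proper set $\cF$ of faces of $T'$ whose boundary is contained in this cycle.

If $v\notin U$, then no edge at $v$ is in the boundary of $\cF$. So the faces of $T'$ at $v$ are either all in $\cF$ or all outside $\cF$. This divides the vertices of $G-U$ into two classes with no edge between them. Both classes are nonempty, since every face of $T'$ has a vertex outside $U$. This contradicts the connectivity of $G-U$.
\end{proof}

If the orientations of $T$ and $T'$ differ, we reverse that of $T'$ and replace $q$ by $-q$. This changes no length or dihedral angle. We may therefore assume that $T'=T$.

\begin{claim}\label{clm:scale}
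$\lambda=1$.
\end{claim}
\begin{proof}
Both $p$ and $q/\lambda$ are generic, so some $\sigma\in\Aut(\C/k)$ sends $p$ to $q/\lambda$ coordinate by coordinate. Then $\sigma(\ell_e)=\pm\ell'_e/\lambda=\pm\ell_e$. After composing with automorphisms from Lemma \ref{lem:sign}, which fix $p$, we may assume that $\sigma$ fixes every $\ell_e$. Now $\sigma(z_e)=z'_e$ by (\ref{eq:z}), so $\sigma[z_e]=\lambda^{-1}[z_e]$. By Lemma \ref{lem:td}(a), $z_e$ is algebraic over the field $k(\ell)$, which $\sigma$ fixes. Hence $\sigma^j(z_e)=z_e$ for some $j\geq1$. Since $[z_e]\neq0$, we obtain $\lambda^j=1$, and so $\lambda=1$.
\end{proof}

The two polyhedra now have the same lengths, and their dihedral angles agree modulo $\pi\Q$. It remains to remove this ambiguity.

\begin{claim}\label{clm:angles}
We have $\theta'_e=\theta_e$ in $\R/2\pi\Z$ for every edge $e$.
\end{claim}
\begin{proof}
Choose a valuation ring $R\supseteq k[p]$ such that $\mm\cap k[p]$ is generated by the irreducible polynomial $\ell_e^2$. Then all lengths lie in $R$ and $\ell_e\in\mm$.

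We first check that no cycle $C$ is zero-sum. Choose a vertex $v$ of $C$ which is not an end of $e$. Let $K$ be the algebraic closure in $\kappa$ of the field generated by the reduced coordinates of all the other vertices. The coordinates of $\overline{p(v)}$ are algebraically independent over $K$. The two neighbours of $v$ on $C$ reduce to distinct points. Hence the squared lengths of the two edges of $C$ at $v$ reduce to non-proportional irreducible polynomials in $\overline{p(v)}$. The other lengths on $C$ reduce into $K$. By ($*$), no cycle sum of $C$ lies in $\mm$.

Lemma \ref{lem:zero} now shows that a complex rigid motion moves all coordinates of $q$ into $R$. The products $\bx\cdot\by$ and $\bx\cdot\bw$ in (\ref{eq:X}) are determined by the edge lengths, so they are the same for $p$ and $q$. They are units, because as polynomials in $p$ they are not divisible by $\ell_e^2$. Thus $X_e,X'_e,Y_e,Y'_e\in R$ and
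\begin{equation}\label{eq:mirror}
X'_e\equiv-(\bx\cdot\by)(\bx\cdot\bw)\equiv X_e\not\equiv0 .
\end{equation}
Hence $z_e\equiv z'_e\equiv1$ by (\ref{eq:z}). The quotient $z'_e/z_e$ is a root of unity and $k\cap\mm=0$, so $z'_e=z_e$. Therefore $\theta'_e-\theta_e$ is $0$ or $\pi$. In the second case (\ref{eq:theta}) would give $X'_e=-X_e$, contradicting (\ref{eq:mirror}).
\end{proof}

Apply a rigid motion to $q$ so that it agrees with $p$ on one face. The position of a face determines the position of an adjacent face, given the edge lengths and the dihedral angle between them. By Claims \ref{clm:scale} and \ref{clm:angles}, it follows that $q=p$.
\qed

\section{Dihedral angles: proof of Theorem \ref{thm:angles}}\label{sec:angles}

We will show that the dihedral angles of a generic triangulated sphere determine its Dehn invariant up to a real factor. We use the following known results.
\begin{itemize}
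\item Every infinitesimal motion of the vertices of a polyhedron satisfies the Schl\"afli formula $\sum_e\ell_e\,d\theta_e=0$, see \cite{Al}.
\item Every triangulated sphere is the boundary of a convex simplicial polytope (Steinitz), and the edge framework of such a polytope is infinitesimally rigid \cite{D2}.
\item An infinitesimal deformation of a convex polytope in $\R^3$ which preserves all dihedral angles also preserves all face angles \cite[Theorem 1]{MM}.
\end{itemize}
Let $\Omega$ be the $\C$-vector space of K\"ahler differentials of $\C$ over $k$. A family of complex numbers is algebraically independent over $k$ if and only if their differentials are linearly independent in $\Omega$. For a polyhedron we put $\omega_e=dz_e/z_e\in\Omega$.

\begin{lemma}\label{lem:schlafli}
Let $(T,p)$ be a generic polyhedron with $n$ vertices. Then $\sum_e\ell_e\omega_e=0$. If $T$ is a sphere, then this is the only $\C$-linear relation among the $\omega_e$ up to a scalar factor, and $\td k(z)=3n-7$.
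\end{lemma}
\begin{proof}
The differentials of the coordinates of $p$ are linearly independent. The matrix which expresses the $\omega_e$ in terms of them is $2iJ(p)$, where $J$ is the Jacobian of the dihedral angles with respect to the vertex coordinates. So the first statement is the Schl\"afli formula.

Suppose that $T$ is a sphere, and let $(T,p_0)$ be the boundary of a convex simplicial polytope. A vector in the kernel of $J(p_0)$ preserves all face angles. It therefore changes the logarithms of all edge lengths at the same rate. After subtracting an infinitesimal dilation it preserves all lengths, so it is an infinitesimal isometry. Hence $J(p_0)$ has rank $3n-7$.

By (\ref{eq:theta}), the row of $J$ indexed by $e$ is $\ell_e$ times a vector of rational functions with rational coefficients. Thus the rank of $J$ at the generic point $p$ is at least $3n-7$. Since $|E(T)|=3n-6$, the lemma follows.
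\end{proof}

\paragraph{Proof of Theorem \ref{thm:angles}.}
Since $\Theta(T,p)=\Theta(T',q)$, every $z_e$ is algebraic over $k(z')$. Lemma \ref{lem:schlafli} gives $\td k(z')\geq3n-7$. By Lemma \ref{lem:td}(b), $T'$ has $n$ vertices and we may assume that $q$ is generic. In particular, $D(T',q)\neq0$ by Lemma \ref{lem:sign}.

Expressing each class $[z'_d]$ in the basis $\{[z_e]\}$ gives
\[
D(T',q)=\sum_{e\in E(T)}c_e\otimes[z_e]
\]
for some real numbers $c_e$. Consider the linear map $\C\otimes_\Q M\to\Omega$ which sends $a\otimes[z]$ to $a\,dz/z$. It sends $D(T',q)$ to zero, by the first part of Lemma \ref{lem:schlafli}. Hence $\sum_ec_e\omega_e=0$. The second part of the lemma now gives a nonzero real number $\mu$ with $c_e=\mu\ell_e$ for all $e$.

Replace $q$ by $q/|\mu|$, and reverse the orientation of $T'$ if $\mu<0$. The resulting polyhedron has Dehn invariant $D(T,p)$, so it is congruent to $(T,p)$ by Theorem \ref{thm:dehn}.
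\qed

\vspace{1em}

The hypothesis that $T$ is a sphere is used only in Lemma \ref{lem:schlafli}. For a surface of genus $g$ the differentials $\omega_e$ satisfy at least $6g+1$ independent relations. To extend this proof of Theorem \ref{thm:angles} one would have to single out the Schl\"afli relation among them.

\end{document}
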